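\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ML}{D_{\mathrm{ML}}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Near Voter, Far Voter, Five-halves Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ye \cite{Ye26} and Frank \cite{Fra26} proved that an even mixture of a maximal lottery and the veto lottery has metric distortion $5/2$. We give a one-page proof of this bound from the definitions, with no reduction to biased metrics. Sample two voters and measure their distances to the optimal candidate. In expectation, the veto lottery costs at most the optimum plus twice the smaller distance, and a maximal lottery costs at most twice the larger. Adding these two inequalities proves the theorem.
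\end{abstract}

\section{Introduction}

A ranked ballot tells us which of two candidates a voter prefers, but not by how much. The \emph{metric distortion} framework \cite{ABEPS18} measures the price of this missing information. Voters and candidates are points of a hidden metric space, and voters rank nearer candidates higher. A voting rule sees only the rankings. Its \emph{distortion} is the largest factor by which the winner's expected average distance to the voters can exceed that of the best candidate.

For deterministic rules the best distortion is $3$ \cite{ABEPS18,GHS20}. Kizilkaya and Kempe attained it with Plurality Veto \cite{KK22} and Simultaneous Plurality Veto \cite{KK23}, in which voters wear down the first-place scores of the candidates they like least. Randomized rules cannot go below $2.1126$ \cite{CR22}. Charikar, Ramakrishnan, Wang, and Wu \cite{CRWW24} were the first to get a constant below $3$, by mixing a \emph{maximal lottery} with a second rule. Ye \cite{Ye26} and Frank \cite{Fra26} then independently found a better partner for the maximal lottery: the time average of the scores in Simultaneous Plurality Veto, which Ye calls the \emph{veto lottery}. The even mixture of the two has distortion $5/2$.

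Both proofs of this result are short, but both begin with substantial imports from \cite{CRWW24}. They use the reduction of arbitrary metrics to \emph{biased metrics}, the formulas for social costs in a biased metric as integrals over level sets, and the analysis of maximal lotteries on those level sets. They then bound the veto lottery on every subset of candidates, by a differential inequality or a telescoping sum.

In this paper we prove the same theorem, for the same rule, without these ingredients. We work in the given metric throughout. The veto lottery turns out to be the target of the later of two random vetoes, and from this description its cost follows by the triangle inequality. The cost of a maximal lottery follows from inclusion--exclusion for two events of probability at most $1/2$. The only outside fact we need is that maximal lotteries exist, and it serves only to define the rule.

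\subsection{Related Work}

The rule and the $5/2$ bound are due to Ye \cite{Ye26} and Frank \cite{Fra26}, and our two lemmas are integrated counterparts of the estimates they use. In Lemma~\ref{lem:near}, the comparison of a surviving candidate with a vetoed one, and the charging of vetoes to first-place votes, come from the analysis of Plurality Veto \cite{KK22}. Inequality \eqref{eq:tail} in Lemma~\ref{lem:far} is a version of \cite[Theorem 1]{CRWW24} for arbitrary metrics. The idea of splitting a maximal lottery along a ball, and the fact that the inner part does not beat the outer part, are from that paper (its Claim 1); we reprove the latter in one line. To our knowledge, the two-veto description, the inclusion--exclusion argument, and the near/far accounting are new.

Later work of Shah \cite{Sha26} and of Cai et al.\ \cite{CFH+26} brings the distortion below $2.15$, using generalizations of stable lotteries. Their analyses add potential functions to the biased-metric framework, and they concern other rules than the mixture studied here.

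\section{Preliminaries}

There is a finite set $C$ of candidates and a population of voters of total mass $1$; a \emph{random voter} is a sample from this population. Voter $v$ has a strict ranking $\succ_v$ of $C$, and these rankings form the \emph{profile}. A \emph{lottery} is a probability distribution on $C$, and a voting rule assigns a lottery to each profile.

\paragraph{Metric Distortion.} A metric $d$ on the voters and candidates (distinct points may be at distance zero) is \emph{consistent} if $i\succ_v j$ implies $d(v,i)\leqslant d(v,j)$. Since rankings are complete, $d(v,i)<d(v,j)$ then forces $i\succ_v j$. The \emph{social cost} of a lottery $D$ is $SC(D)=\E\, d(v,c)$, where $v$ is a random voter and $c\sim D$ is independent of $v$. We identify a candidate with the point mass on her. The distortion of a rule is the supremum of $SC(D)/\min_{o\in C}SC(o)$ over all profiles and consistent metrics, where $D$ is the rule's output.

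\paragraph{Maximal Lotteries.} Let $s_{Q\succ D}$ be the probability that a random voter prefers a draw from $Q$ to an independent draw from $D$, with equal draws counted as $1/2$. This is linear in each lottery, and $s_{Q\succ Q}=1/2$ by symmetry. A lottery $\ML$ is \emph{maximal} if
\begin{equation}\label{eq:ml}
    s_{Q\succ \ML}\leqslant 1/2 \qquad\text{for every lottery } Q.
\end{equation}
Every profile has one, by the minimax theorem \cite{Kre65,Fis84}.

\paragraph{The Veto Lottery.} Each candidate $i$ has a score $z_i(t)$, where $z_i(0)$ is the share of voters who rank her first. She is \emph{active} as long as this score is positive. At time $t$, voter $v$ vetoes $b_v(t)$, the active candidate she ranks lowest, and $z_i$ falls at rate $\Prob_v[b_v(t)=i]$. The rates change only when a candidate becomes inactive, so the process has finitely many linear phases. The scores sum to $1-t$, so all of them are zero at time $1$. The \emph{veto lottery} is
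\[
    D_V(i)=2\int_0^1 z_i(t)\dd t .
\]

\section{In Search of a Quantity That Cancels}

Each of $D_V$ and $\ML$ can cost nearly three times the optimum, so a proof for their mixture must identify something that helps one as much as it hurts the other. That quantity is the spread of the voters' distances to the optimum.

Fix a consistent metric $d$ and any candidate $o$. For independent random voters $v$ and $w$, define
\[
    \near=\E\min\{d(v,o),d(w,o)\},\qquad \far=\E\max\{d(v,o),d(w,o)\}.
\]
The minimum and the maximum of two numbers add up to their sum, so
\begin{equation}\label{eq:sum}
    \near+\far=2\,SC(o).
\end{equation}
We will charge the veto lottery to $\near$ and the maximal lottery to $\far$. Spreading out the distances, with $SC(o)$ held fixed, then moves cost from one lottery to the other and leaves the total charge unchanged.

\section{Near Voter $+$ Far Voter $=$ Distortion $5/2$}

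Let $\ML$ be any maximal lottery, and let $D^*=(D_V+\ML)/2$.

\begin{theorem}[\cite{Ye26,Fra26}]\label{thm:ub}
For every profile, consistent metric, and candidate $o$, we have $SC(D^*)\leqslant \frac52\,SC(o)$. Thus $D^*$ has distortion at most $5/2$.
\end{theorem}

The proof takes one lemma for each lottery.

\begin{lemma}\label{lem:near}
$SC(D_V)\leqslant SC(o)+2\,\near$.
\end{lemma}

\begin{proof}
Draw random voters $v,w$ and uniform times $S,T\in[0,1)$, all independently. Let $a=b_v(S)$ and $c=b_w(T)$ be the targets of these two vetoes. A candidate's score at time $t$ is exactly what will be vetoed away after time $t$, that is,
\begin{equation}\label{eq:score}
    z_i(t)=\Prob[c=i \text{ and } T>t].
\end{equation}
Taking $t=0$ shows that $a$ and $c$ are distributed as the first choices of two independent random voters. The first choice $f$ of a voter $u$ satisfies $d(o,f)\leqslant d(u,o)+d(u,f)\leqslant 2d(u,o)$. Hence
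\begin{equation}\label{eq:min}
    \E\min\{d(o,a),d(o,c)\}\leqslant 2\,\near .
\end{equation}

Now condition on $S<T$. By symmetry between the two vetoes, \eqref{eq:min} still holds. By \eqref{eq:score}, the later target $c$ now equals $i$ with probability $2\int_0^1 z_i(t)\dd t=D_V(i)$. Also, $v$ is still a random voter independent of $c$, because $c$ and the condition involve only $w,S,T$.

Since $c$ is active at time $T$, she was active at time $S$, when $v$ chose to veto $a$. So $d(v,c)\leqslant d(v,a)$, and
\[
    d(v,c)=\min\{d(v,a),d(v,c)\}\leqslant d(v,o)+\min\{d(o,a),d(o,c)\}.
\]
Taking expectations proves the lemma.
\end{proof}

\begin{lemma}\label{lem:far}
$SC(\ML)\leqslant 2\,\far$.
\end{lemma}

\begin{proof}
Let $v$ be a random voter and let $c\sim\ML$ be independent of $v$. For $\rho\geqslant0$, put
\[
    \ell=\Prob[d(v,c)>d(v,o)+\rho],\qquad r=\Prob[2d(v,o)>\rho].
\]
We claim that
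\begin{equation}\label{eq:tail}
    \ell\leqslant 1/2 \qquad\text{and}\qquad \ell\leqslant r .
\end{equation}

Let $\theta$ be the mass of $\ML$ on the ball $\{k\in C: d(o,k)\leqslant\rho\}$. If $\theta=1$ then $\ell=0$, so assume $\theta<1$. Generate $c$ as follows, with all draws independent. Draw $i$ from $\ML$ conditioned on the ball (take $i=o$ if $\theta=0$), and draw $j$ from $\ML$ conditioned on its complement. Set $c=i$ with probability $\theta$, and $c=j$ otherwise. Consider the events
\[
    A=\{o\succ_v c\},\qquad B=\{i\succ_v j\}.
\]
Applying \eqref{eq:ml} to $o$ gives $\Prob[A]\leqslant 1/2$. Applying it to the distribution of $i$ gives $\theta/2+(1-\theta)\Prob[B]\leqslant 1/2$, so $\Prob[B]\leqslant 1/2$ as well. Moreover:
\begin{itemize}
    \item \emph{If $d(v,c)>d(v,o)+\rho$, then both events occur.} Indeed, $v$ is strictly closer to every candidate in the ball than to $c$. So she ranks $o$ and $i$ above $c$, and $c$ must be $j$.
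    \item \emph{If $2d(v,o)\leqslant\rho$, then at least one event occurs.} Indeed, $d(v,j)>\rho-d(v,o)\geqslant d(v,o)$, so $o\succ_v j$. If $B$ fails, then $o\succ_v j\succ_v i$, and $A$ holds for either value of $c$.
\end{itemize}
Therefore $\ell\leqslant\Prob[A]\leqslant1/2$, and
\[
    \ell+(1-r)\leqslant \Prob[A\cap B]+\Prob[A\cup B]=\Prob[A]+\Prob[B]\leqslant 1 .
\]
This proves \eqref{eq:tail}. Averaging its two bounds with weights $r$ and $1-r$ gives
\[
    \ell\leqslant \frac r2+(1-r)r=\bigl(1-(1-r)^2\bigr)-\frac r2 .
\]
Here $1-(1-r)^2$ is the probability that $2\max\{d(v,o),d(w,o)\}>\rho$, for a second independent random voter $w$. As $\rho$ ranges over $[0,\infty)$, the right side therefore integrates to $2\,\far-SC(o)$. The left side integrates to $\E\max\{d(v,c)-d(v,o),0\}$, which is at least $SC(\ML)-SC(o)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
By Lemmas~\ref{lem:near} and~\ref{lem:far} and identity \eqref{eq:sum},
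\[
    2\,SC(D^*)=SC(D_V)+SC(\ML)\leqslant SC(o)+2(\near+\far)=5\,SC(o). \qedhere
\]
\end{proof}

\section{Reweighting Does Not Help}

Ye also showed that $5/2$ cannot be improved by changing the mixing weight or the weights on time. We include a proof for completeness. The example is Ye's, except that we use one voter per first choice and drop the cyclic orderings, which are not needed.

\begin{theorem}[\cite{Ye26}]\label{thm:lb}
Suppose that on each profile a rule chooses some $\lambda\in[0,1]$ and some probability measure $\mu$ on $[0,1)$, and outputs
\[
    D=\lambda V+(1-\lambda)\ML, \qquad\text{where}\qquad V(i)=\int \frac{z_i(t)}{1-t}\dd\mu(t).
\]
Then its distortion is at least $5/2$.
\end{theorem}

The choice $\lambda=1/2$ and $\mathrm{d}\mu(t)=2(1-t)\dd t$ gives $D^*$, whose distortion is therefore exactly $5/2$.

\begin{proof}
For $m\geqslant1$, take $m+1$ \emph{$X$-voters} and $m$ \emph{$Y$-voters}, and let $n=2m+1$. Each voter has a favorite candidate of her own, and these favorites form the sets $X$ and $Y$. There are two more candidates, $M$ and $O$. The rankings are as follows, in any order within each set:
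\begin{align*}
    X\text{-voter:}\quad&\text{own favorite}\succ M\succ O\succ\text{rest of }X\succ Y,\\
    Y\text{-voter:}\quad&\text{own favorite}\succ O\succ\text{rest of }Y\succ M\succ X.
\end{align*}
A strict majority prefers $M$ to each other candidate, so \eqref{eq:ml} forces $\ML=M$. Only candidates in $X\cup Y$ are ever active. While both sets have active members, each type of voter vetoes in the other type's set. Thus $X$ starts with more score than $Y$ and loses it more slowly, until $Y$ has none left. Consequently $V$ is supported on $X\cup Y$, and $V(X)\geqslant1/2$ for every $\mu$.

For the first metric, use the real line. Put $O$, $Y$, and the $Y$-voters at $0$, the $X$-voters at $1$, and $M$ and $X$ at $2$. This is consistent. Candidates at $0$ cost $(m+1)/n$, and candidates at $2$ cost $(3m+1)/n$. Since $D$ puts mass at least $1-\lambda/2$ at $2$,
\[
    \frac{SC(D)}{SC(O)}\geqslant 1+\Bigl(1-\frac\lambda2\Bigr)\frac{2m}{m+1}\geqslant 3-\lambda-\frac{2}{m+1}.
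\]

For the second metric, put each voter at distance $1$ from $O$ and the candidates she ranks above $O$, and at distance $3$ from the other candidates. Put any two voters, and any two candidates, at distance $2$. Every triangle has a side of length $2$ and two other sides that are both $2$ or both in $\{1,3\}$, so this is a metric, and it is consistent. Now $O$ costs $1$, $M$ costs $2-1/n$, and each favorite costs $3-2/n$. Hence
\[
    \frac{SC(D)}{SC(O)}\geqslant 2+\lambda-\frac2n\geqslant 2+\lambda-\frac{2}{m+1}.
\]

The rule uses the same $\lambda$ under both metrics, so one of the two ratios is at least $5/2-2/(m+1)$. Letting $m\to\infty$ finishes the proof.
\end{proof}

\section{Discussion}

Write $G=\far-\near=\E\,|d(v,o)-d(w,o)|$ for the mean difference between two voters' distances to $o$. By \eqref{eq:sum}, the two lemmas say that
\[
    SC(D_V)\leqslant 3\,SC(o)-G,\qquad SC(\ML)\leqslant 2\,SC(o)+G .
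\]
This explains both the constant and the even split: $5/2$ is the average of $3$ and $2$, and equal weights are what cancel $G$. In the limit, the first metric of Theorem~\ref{thm:lb} has $G=SC(O)$ and the second has $G=0$, and both lemmas are tight on both metrics.

The proof of Lemma~\ref{lem:far} may also be useful by itself. Integrating only the bound $\ell\leqslant r$ gives $SC(\ML)\leqslant3\,SC(o)$, a short direct proof of the theorem of \cite{CRWW24} that maximal lotteries have distortion at most $3$. That lemma is the one place where we still integrate over a distance threshold. It would be interesting to replace this step by a single random experiment, as in Lemma~\ref{lem:near}, and to see whether the stronger bounds of \cite{Sha26,CFH+26} have proofs of the same kind.

\end{document}
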